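\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}

\newtheorem{assum}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Uu}{\Upsilon_{\mathrm{u}}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{Schwarz Decomposition for Nonlinear Optimal Control\\ with Arbitrary Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The overlapping Schwarz scheme for long-horizon nonlinear optimal control is known to converge locally once the overlap $\tau$ exceeds a problem-dependent threshold. We remove this threshold. Assume second-order sufficiency, boundedness and stabilizability at the solution, and take the terminal penalty large enough. If the subdomains have a common length $L$ that is at least the number of stages needed to halve a perturbation of the state, then the scheme converges locally and linearly for every $\tau\ge1$. The rate and the radius of convergence do not depend on the horizon. For subdomains of unequal lengths, the shortest being $L$, the same holds whenever $1\le\tau<L$. This range is sharp: for $\tau=L$ the scheme can diverge on a strongly convex quadratic problem. If each subproblem takes its boundary data from its two neighbors, convergence holds for every $\tau\ge 0$, with equal or unequal lengths. We also improve the known rate $C\rho^{\tau}$ to $C\rho^{\min(2\tau,L)}$ for $\tau<L$, and find the optimal exponent for all $\tau$ on uniform partitions. For linear-quadratic problems, which may have indefinite stage costs, convergence is global.
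\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the optimal control problem (OCP)
\begin{subequations}\label{eq:ocp}
\begin{align}
\min_{\{x_k\},\{u_k\}}\ \ &\sum_{k=0}^{N-1}g_k(x_k,u_k)+g_N(x_N),\\
\text{s.t.}\ \ &x_{k+1}=f_k(x_k,u_k)\qquad(\lambda_k),\\
&x_0=\bar x_0\qquad(\lambda_{-1}),
\end{align}
\end{subequations}
with states $x_k\in\mR^{n_x}$, controls $u_k\in\mR^{n_u}$ and multipliers $\lambda_k\in\mR^{n_x}$. The functions $f_k$ and $g_k$ are of class $C^2$, and no convexity is assumed. When $N$ is large, one can cut the horizon into subdomains, extend each of them by $\tau$ stages on both sides, solve the resulting short problems in parallel, and repeat with updated boundary data. This is the overlapping Schwarz scheme. We ask how much overlap it needs.

Overlapping temporal decomposition was tested numerically in \cite{Barrows} and analyzed for convex quadratic problems in \cite{Xu}. The iterative scheme was proposed in \cite{Shin}. Its convergence for \eqref{eq:ocp} was established by Na, Shin, Anitescu and Zavala \cite{NSAZ}, building on the exponential decay of sensitivity (EDS) proved in \cite{NaEDS}. They assume a uniform second-order sufficient condition (SOSC), uniform controllability and uniform boundedness near a solution. Their main result \cite[Theorem 8]{NSAZ} is that, for a large terminal penalty, one iteration multiplies the local error by at most $2\Upsilon\rho^\tau$, where $\Upsilon$ and $\rho<1$ are the EDS constants. This proves convergence when $\tau>\log(2\Upsilon)/\log(1/\rho)$, a threshold that grows without bound as the decay becomes slower.

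Later work has extended the scheme in several directions and has kept this requirement. Na, Anitescu and Kolar \cite{FOTD} embed the decomposition in a globally convergent sequential quadratic programming (SQP) method, with the same local rate for large overlaps. Zhao, Anitescu and Na \cite{Zhao} treat continuous-time linear-quadratic problems, again for large overlaps. Bhan, Mahoney and Na \cite{AOTD} enlarge the overlap adaptively until a residual test is passed. In all of these analyses, the overlap must be long enough for a single sweep to be accurate.

There is evidence that so much overlap is not needed. For problems governed by partial differential equations, nonoverlapping decompositions in time are known to converge in several settings. See \cite{Lagnese,Krug} for hyperbolic equations with Robin coupling of state and adjoint, and \cite{GanderKwok,GanderLu} for parabolic equations. Closest to our question is the result of Lu and Vanzan \cite{LuVanzan}, who obtain a rate independent of the number of subdomains for a time-invariant, fully actuated parabolic problem that diagonalizes into scalar modes. These works use other transmission conditions and the structure of the equation at hand. They do not cover the scheme of \cite{NSAZ} for time-varying, underactuated and nonconvex problems.

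Our contributions are as follows. Let $L$ be the length of the shortest subdomain, and let $t$ be the number of stages in which the linearized state can be halved. Under the assumptions of \cite{NSAZ}, one can take for $t$ the controllability length, which for a controllable time-invariant linear system is at most $n_x$.
\begin{enumerate}[label=(\roman*)]
\item On uniform partitions with $L\ge t$, the scheme of \cite{NSAZ} converges for \emph{every} $\tau\ge1$. On arbitrary partitions with $L\ge t$, it converges for $1\le\tau<L$ (Theorem \ref{thm:main}).
\item The statement without restrictions is false. On a nonuniform partition, the scheme can diverge at $\tau=L$ for all large penalties, so increasing the overlap can destroy convergence (Proposition \ref{prop:div}). The condition $L\ge t$ cannot be dropped either (Proposition \ref{prop:length}).
\item If boundary data are always taken from the two adjacent subproblems, the scheme converges for every $\tau\ge0$ on every partition with $L\ge t$.
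\item For $\tau<L$ the exponent in the rate improves from $\tau$ to $\min(2\tau,L)$. On uniform partitions it is $\tau+\dist(\tau,L\mZ)$ for every $\tau\ge 1$, and this is optimal (Proposition \ref{prop:rate}).
\end{enumerate}
We also replace controllability by stabilizability and impose the assumptions at the solution only. The radius of convergence does not depend on $N$, on the partition or on $\tau$.

With a small overlap, one sweep need not reduce the error in the maximum norm. We therefore use EDS together with two energy identities, which bound the errors summed over all iterations. The first adapts the difference-of-squares argument of Lions \cite{LionsIII}, designed for nonoverlapping Robin conditions, to overlapping subdomains. The second is modeled on the variational reading of the Schwarz method in \cite{LionsI}, with extra terms for the state jumps that a finite penalty leaves at the interfaces. Stabilizability as a hypothesis for EDS, and weighted norms as a way to obtain neighborhoods independent of the horizon, appear in \cite{GSS20,GSS21}; see also \cite{Huang}. That the full width $2\tau$ of the overlap governs the rate is familiar from model problems \cite{Gander08}.

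Section \ref{sec:sens} derives the decay and dissipation properties of the linearized optimality system. Section \ref{sec:schwarz} describes the scheme and proves convergence. Section \ref{sec:sharp} contains the lower bound and the counterexamples, and Section \ref{sec:concl} concludes.

\section{Primal-Dual Decay and Dissipation}\label{sec:sens}

Intervals denote sets of integers, $[n]=[0,n]$, $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. The norm $\|\cdot\|$ is Euclidean or spectral, and $\|x\|_M^2=x^\top Mx$. For a vector made of blocks, $\|\cdot\|_\infty$ is the largest norm of a block. We put $z_k=(x_k;u_k)$ and $w_k=(z_k;\lambda_k)$, with $w_{-1}=\lambda_{-1}$ and $w_N=z_N=x_N$.

\subsection{Assumptions and Primal Decay}

Fix a Karush--Kuhn--Tucker (KKT) point $w^\star$ of \eqref{eq:ocp}, for the Lagrangian in which the constraints enter as $\lambda_k^\top(x_{k+1}-f_k)$ and $\lambda_{-1}^\top(x_0-\bar x_0)$. At this point, let $A_k$ and $B_k$ be the Jacobians of $f_k$ with respect to $x_k$ and $u_k$, and let
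\[
H_k=\begin{pmatrix}Q_k&S_k^\top\\ S_k&R_k\end{pmatrix}=\nabla^2_{z_k}\bigl(g_k-\lambda_k^\top f_k\bigr),\qquad H_N=Q_N=\nabla^2g_N.
\]
A \emph{trajectory from stage $k$} is a sequence $z=(z_j)_{j=k}^N$ with $x_{j+1}=A_jx_j+B_ju_j$. Its cost is $z^\top Hz=\sum_{j\ge k}z_j^\top H_jz_j$.

\begin{assum}[Uniform SOSC]\label{as:sosc}
There is $\gamma_H>0$ such that $z^\top Hz\ge\gamma_H\|z\|^2$ for every trajectory from stage $0$ with $x_0=0$.
\end{assum}

\begin{assum}[Uniform Stabilizability]\label{as:stab}
There are $\Upsilon_S\ge1$ and an integer $t\ge1$ with the following property. For each $k\in[N]$ and $x\in\mR^{n_x}$, some trajectory from stage $k$ with $x_k=x$ satisfies $\|z\|^2\le\Upsilon_S\|x\|^2$, and $\|x_j\|\le\frac12\|x\|$ for all $j\in[k+t,N]$.
\end{assum}

\begin{assum}[Uniform Boundedness]\label{as:bdd}
There is $\Uu>0$ that bounds all of $\|H_k\|$, $\|A_k\|$ and $\|B_k\|$.
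\end{assum}

Assumptions \ref{as:sosc} and \ref{as:bdd} are those of \cite{NSAZ}, taken at $w^\star$ only. The controllability condition of \cite{NSAZ} asks that, for each $k\le N-t$, a controllability matrix $\Xi$ over at most $t$ stages starting at $k$ satisfy $\Xi\Xi^\top\succeq\gamma_CI$. It implies Assumption \ref{as:stab} with the same $t$, and with $\Upsilon_S$ depending only on $(\Uu,\gamma_C,t)$. Indeed, if $k\le N-t$, steer $x$ to zero with the control of least norm and stay there. If $k>N-t$, use the zero control.

We use the Riccati recursion $K_N=Q_N$ and
\begin{align*}
W_k&=R_k+B_k^\top K_{k+1}B_k, & P_k&=-W_k^{-1}(S_k+B_k^\top K_{k+1}A_k),\\
K_k&=Q_k+A_k^\top K_{k+1}A_k-P_k^\top W_kP_k, & E_k&=A_k+B_kP_k.
\end{align*}
Set $G_k=B_kW_k^{-1}B_k^\top$, $v_k=u_k-P_kx_k$ and $\Phi(j,k)=E_{j-1}\cdots E_k$, with $\Phi(k,k)=I$. Completing the square shows that, along any trajectory,
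\begin{equation}\label{eq:square}
z_k^\top H_kz_k+x_{k+1}^\top K_{k+1}x_{k+1}=x_k^\top K_kx_k+v_k^\top W_kv_k .
\end{equation}
We also need the following form of Datko's argument \cite{Datko}. For numbers $\beta_n\ge0$ and $\Lambda>1$,
\begin{equation}\label{eq:datko}
\sum_{m\ge n}\beta_m\le\Lambda\beta_n\ \text{ for all }n\ge0
\quad\Longrightarrow\quad \beta_n\le\Lambda(1-1/\Lambda)^n\beta_0 .
\end{equation}
This holds because each tail sum is at most $1-1/\Lambda$ times the previous one.

\begin{lem}\label{lem:riccati}
Let Assumptions \ref{as:sosc}--\ref{as:bdd} hold, and put $\Lambda=(1+\Uu/\gamma_H)^2\Upsilon_S$. Then $W_k\succeq\gamma_HI$, $\|K_k\|\le\Uu\Upsilon_S(1+\Uu/\gamma_H)$ and $\|P_k\|^2\le\Lambda$. Moreover,
\begin{equation}\label{eq:decay}
\|\Phi(j,k)\|\le\Upsilon_0\rho_0^{\,j-k}\qquad(j\ge k)
\end{equation}
holds with $\Upsilon_0=\Lambda^{1/2}$ and $\rho_0=(1-1/\Lambda)^{1/2}$.
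\end{lem}

\begin{proof}
See Appendix \ref{app:riccati}.
\end{proof}

From now on, $\Upsilon_0\ge1$ and $\rho_0\in(0,1)$ are \emph{any} constants for which \eqref{eq:decay} holds, so that our rates can be read in terms of the true closed-loop decay.

\subsection{Dual Dissipation}

The KKT equations of stage $k$, linearized at $w^\star$ and with residuals $r_k,r_k',r_k''$, are
\begin{equation}\label{eq:kkt}
\begin{aligned}
x_{k+1}&=A_kx_k+B_ku_k+r_k,\\
-\lambda_{k-1}&=Q_kx_k+S_k^\top u_k-A_k^\top\lambda_k+r_k',\\
0&=S_kx_k+R_ku_k-B_k^\top\lambda_k+r_k''.
\end{aligned}
\end{equation}
In linearized equations, the variables always stand for deviations from $w^\star$. Substituting $s_k=-\lambda_{k-1}-K_kx_k$ and $v_k=u_k-P_kx_k$ turns \eqref{eq:kkt} into the equivalent triangular system
\begin{equation}\label{eq:triangular}
\begin{aligned}
s_k&=E_k^\top(s_{k+1}+K_{k+1}r_k)+r_k'+P_k^\top r_k'',\\
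v_k&=-W_k^{-1}\bigl(B_k^\top(s_{k+1}+K_{k+1}r_k)+r_k''\bigr),\\
x_{k+1}&=E_kx_k+B_kv_k+r_k.
\end{aligned}
\end{equation}
For zero residuals, eliminating $v_k$ leaves
\begin{equation}\label{eq:free}
x_{k+1}=E_kx_k-G_ks_{k+1},\qquad s_k=E_k^\top s_{k+1}.
\end{equation}
We call $\psi=(x_k,s_k)_{k=a}^b$ a \emph{free solution} on $[a,b]$ if \eqref{eq:free} holds for $k\in[a,b)$. For two free solutions $\psi$ and $\psi'$, telescoping gives the Green identity
\begin{equation}\label{eq:green}
\cE_{k,j}(\psi,\psi'):=\sum_{n=k}^{j-1}s_{n+1}^\top G_ns_{n+1}'=s_k^\top x_k'-s_j^\top x_j' .
\end{equation}
The form $\cE_{k,j}$ is symmetric and positive semidefinite. We write $\cE_{k,j}(\psi)=\cE_{k,j}(\psi,\psi)$.

The scheme has a penalty parameter $\mu$, for which we require
\begin{equation}\label{eq:mu}
\mu\ge\bar\mu:=11\Upsilon_*,\qquad \Upsilon_*=\Uu\Upsilon_S(2+\Uu/\gamma_H).
\end{equation}
By Lemma \ref{lem:riccati}, the eigenvalues of $D_k=Q_k+\mu I-K_k$ lie between $\mu-\Upsilon_*$ and $\mu+\Upsilon_*$. For a free solution, define
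\[
Y_k=D_k^{-1},\qquad y_k=x_k-Y_ks_k,\qquad |s_k|=\|s_k\|_{Y_k},\qquad \cD_{k,j}(\psi)=\cE_{k,j}(\psi)+|s_j|^2 .
\]
A constant is called \emph{uniform} if it depends only on $\gamma_H,\Upsilon_S,\Uu,\Upsilon_0,\rho_0,\mu$ and, once it has been introduced, a number $\rho\in(\rho_0,1)$. The letter $C$ denotes uniform constants that may change from line to line.

Let $\Gamma(k,a)=\sum_{n=a}^{k-1}\Phi(k,n+1)G_n\Phi(k,n+1)^\top\succeq0$. By \eqref{eq:decay}, $\|\Gamma(k,a)\|\le C$. For given $\xi$ and $\eta$, there is exactly one free solution on $[a,b]$ with $x_a=\xi$ and $y_b=\eta$, namely
\begin{equation}\label{eq:explicit}
s_b=\bigl(\Gamma(b,a)+Y_b\bigr)^{-1}\bigl(\Phi(b,a)\xi-\eta\bigr),\qquad s_k=\Phi(b,k)^\top s_b,\qquad x_k=\Phi(k,a)\xi-\Gamma(k,a)s_k .
\end{equation}
These formulas give the primal-dual EDS bound
\begin{equation}\label{eq:eds}
\|x_k\|+\|s_k\|\le C\bigl(\rho_0^{\,k-a}\|\xi\|+\rho_0^{\,b-k}\|\eta\|\bigr).
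\end{equation}

The constant in \eqref{eq:eds} may be large. The next inequality has an absolute constant, and it takes the place of the large overlap. It is a dual form of the Lyapunov condition on terminal costs used in model predictive control \cite{Mayne}.

\begin{lem}[Dissipation]\label{lem:diss}
Let Assumptions \ref{as:sosc}--\ref{as:bdd} and \eqref{eq:mu} hold. If $j-k\ge t$, then every free solution on $[k,j]$ satisfies
\begin{equation}\label{eq:diss}
|s_k|^2\le\tfrac25\,\cD_{k,j}(\psi).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde z$ be the trajectory of Assumption \ref{as:stab} with $\tilde x_k=Y_ks_k$, and put $\tilde v_n=\tilde u_n-P_n\tilde x_n$. By \eqref{eq:square} and Lemma \ref{lem:riccati},
\[
\sum_{n\ge k}\|\tilde v_n\|_{W_n}^2=\tilde z^\top H\tilde z-\tilde x_k^\top K_k\tilde x_k\le\Upsilon_*\|\tilde x_k\|^2 .
\]
Since $\|\tilde x_j\|\le\frac12\|\tilde x_k\|$ and $\mu\ge11\Upsilon_*$, it follows that
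\[
\|\tilde x_j\|_{D_j}^2+\sum_{n\ge k}\|\tilde v_n\|_{W_n}^2\le\frac{\mu+5\Upsilon_*}{4}\|\tilde x_k\|^2\le\frac25(\mu-\Upsilon_*)\|\tilde x_k\|^2\le\frac25\|\tilde x_k\|^2_{D_k}=\frac25|s_k|^2 .
\]
Now use $\tilde x_{n+1}=E_n\tilde x_n+B_n\tilde v_n$ and $s_n=E_n^\top s_{n+1}$, and then the Cauchy--Schwarz inequality:
\[
|s_k|^2=s_k^\top\tilde x_k=s_j^\top\tilde x_j-\sum_{n=k}^{j-1}s_{n+1}^\top B_n\tilde v_n\le\cD_{k,j}(\psi)^{1/2}\bigl(\tfrac25\bigr)^{1/2}|s_k| .\qedhere
\]
\end{proof}

\section{Overlapping Schwarz Decomposition}\label{sec:schwarz}

Assumptions \ref{as:sosc}--\ref{as:bdd} and \eqref{eq:mu} are in force throughout this section.

\subsection{Setting}

A partition is a strictly increasing sequence of integer knots $(m_i)_{i\in\mZ}$ with $m_0=0$ and $m_{T-1}<N\le m_T$. Only the subdomains $i\in[T-1]$ are used by the algorithm; the others are a convenience in the proofs. Put
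\[
L=\min_i(m_{i+1}-m_i),\qquad a_i=m_i-\tau,\qquad b_i=m_{i+1}+\tau .
\]
Every finite partition of $[N]$ can be continued to such a sequence without changing its minimal length. The partition is \emph{uniform} if $m_i=iL$ for all $i$.

For $i\in[T-1]$, write $a=a_i\vee0$ and $b=b_i\wedge N$. The subproblem of \cite{NSAZ}, whose terminal cost comes from \cite{NaSuper}, is
\begin{equation}\label{eq:sub}
\cP_i(d_i):\qquad
\begin{aligned}
\min\ \ &\sum_{k=a}^{b-1}g_k(x_k,u_k)+g_b(x_b,\bar u_b)-\bar\lambda_b^\top f_b(x_b,\bar u_b)+\frac\mu2\|x_b-\bar x_b\|^2,\\
\text{s.t.}\ \ &x_{k+1}=f_k(x_k,u_k),\quad k\in[a,b),\qquad x_a=\bar x_a .
\end{aligned}
\end{equation}
Its boundary data are $d_i=(\bar x_a;\bar w_b)$. If $a_i\le0$, the true initial state is used and $\bar x_a$ is omitted from $d_i$. If $b_i\ge N$, the three terminal terms are replaced by $g_N(x_N)$ and $\bar w_b$ is omitted. Let $d_i^\star$ be the data read from $w^\star$. Comparing KKT equations shows that the restriction of $w^\star$ is a KKT point of $\cP_i(d_i^\star)$.

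The scheme reads the data $d^{(0)}$ from an initial guess $w^{(0)}$ and repeats the following steps for $\ell=0,1,\dots$
\begin{enumerate}
\item Solve $\cP_i(d_i^{(\ell)})$ for all $i\in[T-1]$ in parallel.
\item Form $w^{(\ell+1)}$ by taking the stages in $[m_i,m_{i+1})$ from solution $i$. The first solution supplies $\lambda_{-1}$ and the last one supplies $x_N$.
\item Form $d_i^{(\ell+1)}$ by taking $x_{a_i}$ from solution $i^-$ and $w_{b_i}$ from solution $i^+$.
\end{enumerate}
We consider two choices of the suppliers $i^-$ and $i^+$.
\begin{itemize}
\item \emph{Owner rule:} $a_i\in[m_{i^-},m_{i^-+1})$ and $b_i\in[m_{i^+},m_{i^++1})$. The data are then read from $w^{(\ell+1)}$. This is \cite[Algorithm 2]{NSAZ}, and it corresponds to restricted additive Schwarz \cite{CaiSarkis}. It needs $\tau\ge1$, because for $\tau=0$ the states $x_{m_i}$ are never updated.
\item \emph{Neighbor rule:} $i^\pm=i\pm1$, as in the classical parallel Schwarz method \cite{LionsI}.
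\end{itemize}
The two rules coincide when $1\le\tau<L$.

As in \cite{NSAZ}, solving a subproblem means computing its local solution near $w^\star$, which the next theorem provides. Let $\omega$ be a nondecreasing function with $\omega(r)\to0$ as $r\to0$, such that $H_k$ and $\nabla f_k$ differ from their values at $w_k^\star$ by at most $\omega(r)$ whenever $\|w_k-w_k^\star\|\le r$. Every $C^2$ problem has such a modulus. If these derivatives are Lipschitz uniformly in $k$, one modulus serves all horizons.

\begin{thm}\label{thm:sub}
Fix $\rho\in(\rho_0,1)$. There are $r_0,\delta_0>0$, depending only on uniform constants and $\omega$, such that the following holds whenever $\beta:=\|d_i-d_i^\star\|\le\delta_0$. The problem $\cP_i(d_i)$ has exactly one KKT point whose deviation $\Delta w$ from $w^\star$ satisfies $\|\Delta w\|_\infty\le r_0$. This point is a strict local minimizer, and
\begin{equation}\label{eq:subbounds}
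\|\Delta w_k\|\le C\bigl(\rho^{\,k-a_i}+\rho^{\,b_i-k}\bigr)\beta,\qquad
\|\Delta w-\Delta w^{\mathrm{lin}}\|_\infty\le C\,\omega(C\beta)\,\beta .
\end{equation}
Here $\Delta w^{\mathrm{lin}}$ is the unique solution of the KKT system of $\cP_i$ linearized at $(w^\star,d_i^\star)$.
\end{thm}

\begin{proof}
See Appendix \ref{app:sub}.
\end{proof}

\subsection{The Linearized Iteration}\label{sec:lin}

If $b=b_i<N$, the linearized terminal condition of \eqref{eq:sub} is
\[
-\lambda_{b-1}=Q_bx_b+S_b^\top\bar u_b-A_b^\top\bar\lambda_b+\mu(x_b-\bar x_b).
\]
In the variables of Section \ref{sec:sens} it reads
\begin{equation}\label{eq:eta}
y_b=\eta,\qquad \eta:=Y_b\bigl(\mu\bar x_b-S_b^\top\bar u_b+A_b^\top\bar\lambda_b\bigr).
\end{equation}
If $b_i\ge N$, the terminal condition is $s_N=0$. Suppose that $\bar w_b$ comes from a linearized subproblem. It then satisfies the second equation of \eqref{eq:kkt} at stage $b$ with zero residual, so that $\eta=Y_b(D_b\bar x_b-\bar s_b)=\bar y_b$. Thus the linearized scheme passes $x$ to left boundaries and $y$ to right boundaries.

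To avoid special cases at the ends of the horizon, in this subsection we set $E_k=G_k=0$ for all integers $k\notin[0,N-2]$, and $Y_k=I/\mu$ for $k\notin[0,N-1]$. The relations \eqref{eq:decay}, \eqref{eq:green}, \eqref{eq:explicit} and \eqref{eq:eds} remain valid on $\mZ$. So does \eqref{eq:diss}, because $s_k=0$ unless $[k,j]\subseteq[0,N-1]$. For every $i\in\mZ$, let $\psi^{i,\ell}$ be the free solution on $[a_i,b_i]$ with $x_{a_i}=\xi_i^\ell$ and $y_{b_i}=\eta_i^\ell$, and update
\begin{equation}\label{eq:iter}
\xi_i^{\ell+1}=x_{a_i}^{i^-,\ell},\qquad \eta_i^{\ell+1}=y_{b_i}^{i^+,\ell}.
\end{equation}
We write this as $e^{\ell+1}=\cT e^\ell$, where $e^\ell=(\xi_i^\ell,\eta_i^\ell)_{i\in\mZ}$.

The iteration \eqref{eq:iter} reproduces the linearized scheme, if the entries of $e^0$ that do not correspond to boundary data are set to zero. Indeed, let $i\in[T-1]$. If $a_i<0$, then $x_0^{i,\ell}=0$ automatically. If $a_i=0$, then $\xi_i^\ell=0$ for all $\ell$, because $a_{i^-}<0$. If $b_i\ge N$, then $s^{i,\ell}_k=0$ for $k\le N-1$, as is the case under the condition $s_N=0$. By induction on $\ell$, the solution $\psi^{i,\ell}$ agrees on $[a_i,b_i]\cap[0,N-1]$ with the solution of the linearized subproblem. All boundary data are read in that range.

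We analyze two configurations, each with an integer $q\ge1$:
\begin{enumerate}[label=(\Roman*)]
\item $i^-=i-q$, $i^+=i+q$, $a_i\le b_{i-q}$ and $b_i-b_{i-q}\ge t$ for all $i$;
\item $m_i=iL$, $\tau=qL\ge t$, $i^-=i-q$ and $i^+=i+q+1$ for all $i$.
\end{enumerate}
Let $e^0$ have finite support, so that all sums over $i$ below are finite. Put $\sigma_i^\ell=s_{b_i}^{i,\ell}$. The main step is the estimate
\begin{equation}\label{eq:sum}
\sum_{\ell\ge0}\sum_{i\in\mZ}\|\sigma_i^\ell\|^2\le C\|e^0\|^2 .
\end{equation}

\begin{lem}\label{lem:I}
The estimate \eqref{eq:sum} holds in configuration (I).
\end{lem}

\begin{proof}
Subproblems $i-q$ and $i$ supply each other, and they overlap on $[a,b]=[a_i,b_{i-q}]$. Put $\Phi_i=\Phi(b,a)$ and $\Omega_i=(\Gamma(b,a)+Y_b)^{-1}$. By \eqref{eq:explicit}, every free solution on this overlap has $s_b=\Omega_i(\Phi_ix_a-y_b)$. Therefore
\begin{equation}\label{eq:flux}
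\|\Phi_ix_a\|_{\Omega_i}^2-\|y_b\|_{\Omega_i}^2=s_b^\top(\Phi_ix_a+y_b)=s_a^\top x_a+s_b^\top x_b-|s_b|^2 .
\end{equation}
Define
\[
V_\ell=\sum_i\bigl(\|\Phi_i\xi_i^\ell\|_{\Omega_i}^2+\|\eta_{i-q}^\ell\|_{\Omega_i}^2\bigr).
\]
Apply \eqref{eq:flux} to $\psi^{i,\ell}$ on $[a_i,b_{i-q}]$ and on $[a_{i+q},b_i]$. By \eqref{eq:iter}, the two left-hand sides are
\[
\|\Phi_i\xi_i^\ell\|_{\Omega_i}^2-\|\eta_{i-q}^{\ell+1}\|_{\Omega_i}^2
\qquad\text{and}\qquad
\|\Phi_{i+q}\xi_{i+q}^{\ell+1}\|_{\Omega_{i+q}}^2-\|\eta_i^\ell\|_{\Omega_{i+q}}^2 .
\]
Subtract the second identity from the first, use \eqref{eq:green}, and sum over $i$. This gives
\[
V_\ell-V_{\ell+1}=\sum_i\Bigl(\cE_{a_i,a_{i+q}}(\psi^{i,\ell})+\cD_{b_{i-q},b_i}(\psi^{i,\ell})-\bigl|s^{i,\ell}_{b_{i-q}}\bigr|^2\Bigr)\ge\frac35\sum_i|\sigma_i^\ell|^2,
\]
where the inequality is Lemma \ref{lem:diss}. Since $V_\ell\ge0$ and $V_0\le C\|e^0\|^2$, summing over $\ell$ proves \eqref{eq:sum}.
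\end{proof}

We will use the following fact twice. Let $i\mapsto i'$ be a translation of $\mZ$, and let $\zeta_i^{\ell+1}=\Psi_i\zeta_{i'}^\ell+p_i^\ell$. Suppose that each product $\Psi_i\Psi_{i'}\Psi_{i''}\cdots$ of $n$ factors has norm at most $\Upsilon_0\rho_0^n$. Unrolling the recursion gives $\|\zeta^\ell\|\le\Upsilon_0\rho_0^\ell\|\zeta^0\|+\Upsilon_0\sum_{n<\ell}\rho_0^{\ell-1-n}\|p^n\|$. By Young's convolution inequality,
\begin{equation}\label{eq:young}
\sum_{\ell\ge0}\|\zeta^\ell\|^2\le C\Bigl(\|\zeta^0\|^2+\sum_{\ell\ge0}\|p^\ell\|^2\Bigr).
\end{equation}

In configuration (II), no two subproblems supply each other, so the previous proof does not apply. Instead, the two suppliers of a subproblem meet at a single stage, where both received their data from the same solution.

\begin{lem}\label{lem:II}
The estimate \eqref{eq:sum} holds in configuration (II).
\end{lem}

\begin{proof}
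Put $c_i=m_{i+1}$. Then
\[
a_i=m_{i^-},\qquad b_i=m_{i^+},\qquad b_{i^-}=c_i=a_{i^+},\qquad (i^-)^+=(i^+)^-=i+1 .
\]
The intervals $[a_i,c_i]$ and $[c_i,b_i]$ have lengths $(q+1)L$ and $qL$, both at least $t$. For $\ell\ge1$ define the free solutions
\[
\hat\psi^{i,\ell}=\psi^{i,\ell}-\psi^{i^-,\ell-1}\ \text{ on }[a_i,c_i],\qquad
\check\psi^{i,\ell}=\psi^{i,\ell}-\psi^{i^+,\ell-1}\ \text{ on }[c_i,b_i].
\]
The update \eqref{eq:iter} says that
\begin{equation}\label{eq:trans}
\hat x^{i,\ell}_{a_i}=0,\qquad \check x^{i,\ell}_{b_i}=Y_{b_i}\check s^{i,\ell}_{b_i}.
\end{equation}

Fix $i$ and $\ell\ge2$, and drop these indices. The superscripts $-$, $+$ and $\circ$ stand for $(i^-,\ell-1)$, $(i^+,\ell-1)$ and $(i+1,\ell-2)$. At stage $c$ we have $\check\psi_c^-=\psi_c^--\psi_c^\circ$ and $\hat\psi_c^+=\psi_c^+-\psi_c^\circ$, so
\[
\hat\psi_c-\check\psi_c=\psi_c^+-\psi_c^-=\hat\psi_c^+-\check\psi_c^- .
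\]
In view of \eqref{eq:trans}, the two components of this equation give
\[
\check x_c-\hat x_c=Y_c\check s_c^-,\qquad h:=\hat s_c+\check s_c^-=\check s_c+\hat s_c^+ .
\]
Together with \eqref{eq:green} and \eqref{eq:trans}, the first of these yields
\begin{equation}\label{eq:cross}
\cE_{a,c}(\psi,\hat\psi)+\cE_{c,b}(\psi,\check\psi)+s_b^\top Y_b\check s_b=s_c^\top Y_c\check s_c^- .
\end{equation}
We write each term as a combination of squares:
\begin{align*}
2\cE_{a,c}(\psi,\hat\psi)&=\cE_{a,c}(\psi)+\cE_{a,c}(\hat\psi)-\cE_{a,c}(\psi^-),\\
2\cE_{c,b}(\psi,\check\psi)&=\cE_{c,b}(\psi)+\cE_{c,b}(\check\psi)-\cE_{c,b}(\psi^+),\\
2s_b^\top Y_b\check s_b&=|s_b|^2+|\check s_b|^2-|s_b^+|^2,\\
2s_c^\top Y_c\check s_c^-&=|s_c^-|^2-|s_c^\circ|^2+\|h\|_{Y_c}^2-|\hat s_c|^2 .
\end{align*}
The last line uses $s_c=s_c^-+\hat s_c$ and $s_c^\circ=s_c^--\check s_c^-$. Thus \eqref{eq:cross} becomes
\begin{equation}\label{eq:local}
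\cD_{a,b}(\psi)-|s_b^+|^2+\cD_{a,c}(\hat\psi)+\cD_{c,b}(\check\psi)
=\cE_{a,c}(\psi^-)+|s_c^-|^2+\cE_{c,b}(\psi^+)-|s_c^\circ|^2+\|h\|_{Y_c}^2 .
\end{equation}

Now define
\[
X_\ell=\sum_i\cD_{a_i,b_i}(\psi^{i,\ell}),\quad
Z_\ell=\sum_i\bigl|s^{i,\ell}_{m_i}\bigr|^2,\quad
\hat\Theta_\ell=\sum_i\cD_{a_i,c_i}(\hat\psi^{i,\ell}),\quad
\check\Theta_\ell=\sum_i\cD_{c_i,b_i}(\check\psi^{i,\ell}),
\]
and sum \eqref{eq:local} over $i$. Each solution $\psi^{j,\ell-1}$ appears once as $\psi^-$, on $[m_j,b_j]$, and once as $\psi^+$, on $[a_j,m_j]$. Hence the first three terms on the right add up to $X_{\ell-1}$. Moreover $\|h\|_{Y_c}^2\le2|\check s_c|^2+2|\hat s_c^+|^2$, and $c$ is the left endpoint of the domains of both $\check\psi$ and $\hat\psi^+$. Lemma \ref{lem:diss} therefore gives
\[
X_\ell-Z_{\ell-1}+\hat\Theta_\ell+\check\Theta_\ell\le X_{\ell-1}-Z_{\ell-2}+\tfrac45\bigl(\check\Theta_\ell+\hat\Theta_{\ell-1}\bigr).
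\]
The same lemma on $[m_i,b_i]$ gives $Z_\ell\le\frac25X_\ell$. Summing over $\ell\in[2,n]$, we obtain
\[
X_n+\frac15\sum_{\ell=2}^n\check\Theta_\ell\le\frac25X_{n-1}+X_1+\hat\Theta_1 .
\]
By induction, $X_n\le\frac53(X_1+\hat\Theta_1)$ for all $n\ge1$, and then $\sum_{\ell\ge2}\check\Theta_\ell\le\frac{25}{3}(X_1+\hat\Theta_1)$. By \eqref{eq:explicit} and \eqref{eq:eds}, each of $X_1$, $\hat\Theta_1$, $\check\Theta_1$ and $\|\sigma^0\|^2$ is at most $C\|e^0\|^2$. Hence $\sum_{\ell\ge1}\sum_i\|\check s^{i,\ell}_{b_i}\|^2\le C\|e^0\|^2$. Finally,
\[
\sigma_i^\ell=\Phi(b_{i^+},b_i)^\top\sigma_{i^+}^{\ell-1}+\check s_{b_i}^{i,\ell},
\]
so \eqref{eq:sum} follows from \eqref{eq:decay} and \eqref{eq:young}.
\end{proof}

\begin{thm}\label{thm:linear}
There are uniform constants $C$ and $\theta_0\in(0,1)$ such that, in configurations (I) and (II),
\[
\|\cT^\ell e\|_\infty\le C\theta_0^\ell\|e\|_\infty\qquad\text{for all $e$ and all $\ell\ge0$.}
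\]
\end{thm}

\begin{proof}
Let $e^0$ have finite support. By \eqref{eq:explicit},
\[
\bigl\|\xi_i^{\ell+1}-\Phi(a_i,a_{i^-})\xi_{i^-}^\ell\bigr\|\le C\|\sigma_{i^-}^\ell\|,\qquad
\|\eta_i^\ell\|\le C\bigl(\|\xi_i^\ell\|+\|\sigma_i^\ell\|\bigr).
\]
Thus \eqref{eq:sum} and \eqref{eq:young} give $\sum_{\ell\ge0}\|e^\ell\|^2\le C\|e^0\|^2$. The same holds when the iteration is started from $e^n$. By \eqref{eq:datko}, $\|\cT^\ell e^0\|\le C\theta_1^\ell\|e^0\|$ with a uniform $\theta_1<1$.

Both $i\mapsto i^-$ and $i\mapsto i^+$ are translations. Hence any one block of $\cT^\ell e$ depends on at most $\ell+1$ blocks of $e$. Setting the other blocks to zero shows that $\|\cT^\ell e\|_\infty\le C\sqrt{\ell+1}\,\theta_1^\ell\|e\|_\infty$. We may take $\theta_0=(1+\theta_1)/2$.
\end{proof}

\subsection{Convergence Analysis}

We can now state the main result.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:sosc}--\ref{as:bdd} hold at $w^\star$, let $\mu\ge\bar\mu$, and fix $\rho\in(\rho_0,1)$. There are uniform constants $\Upsilon$, $\bar\tau\ge 1$ and $\theta\in(0,1)$, and a radius $\delta>0$ depending only on uniform constants and $\omega$, with the following property. Suppose that one of the four cases below holds, and define $\kappa$ accordingly.
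\begin{center}
\upshape
\begin{tabular}{cllll}
\hline
Case & Rule & Partition & Conditions & $\kappa$\\
\hline
(a) & owner & uniform & $\tau\ge1$, \ $L\vee\tau\ge t$ & $\tau+\dist(\tau,L\mZ)$\\
(b) & owner & arbitrary & $1\le\tau<L$, \ $L\ge t$ & $2\tau\wedge L$\\
(c) & neighbor & arbitrary & $\tau\ge0$, \ $L\ge t$ & $2\tau\wedge L$\\
(d) & owner & arbitrary & $\tau\ge\bar\tau$ & $\tau$\\
\hline
\end{tabular}
\end{center}
If $\|w^{(0)}-w^\star\|_\infty\le\delta$, then the scheme is well defined, and for all $\ell\ge1$,
\begin{equation}\label{eq:main}
\|w^{(\ell)}-w^\star\|_\infty\le\Upsilon\rho^\tau\alpha^{\ell-1}\|w^{(0)}-w^\star\|_\infty,\qquad \alpha=\min\{\theta,\ \Upsilon\rho^\kappa\}<1 .
\end{equation}
None of the constants depends on $N$, on the partition or on $\tau$.
\end{thm}

\begin{proof}
Let $\Delta d^{(\ell)}=d^{(\ell)}-d^\star$ and $\beta_\ell=\max_i\|\Delta d_i^{(\ell)}\|$. Then $\beta_0\le\sqrt2\,\|w^{(0)}-w^\star\|_\infty$.

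\emph{Step 1: one sweep.} Each boundary stage lies at distance at least $\kappa$ from both ends of the interval $[a_j,b_j]$ of its supplier $j$. In cases (b) and (c), one of the two distances is $2\tau$ and the other is at least $L$. In case (a), with $r=\tau\bmod L$, they are $\tau+r$ and $\tau+L-r$. In case (d), both are at least $\tau$. Theorem \ref{thm:sub} thus gives a uniform $C_1$ such that, whenever $\beta_\ell\le\delta_0$,
\begin{equation}\label{eq:sweep}
\beta_{\ell+1}\le C_1\rho^\kappa\beta_\ell,\qquad \|w^{(\ell+1)}-w^\star\|_\infty\le C_1\rho^\tau\beta_\ell .
\end{equation}

\emph{Step 2: the linearized scheme.} Cases (b) and (c) are in configuration (I) with $q=1$. In case (a), put $q=\lceil\tau/L\rceil$, so that $qL\ge L\vee\tau\ge t$. If $L$ does not divide $\tau$, then $i^\pm=i\pm q$ and we are in configuration (I). If $\tau=qL$, we are in configuration (II).

Let $\cM$ be the linearization of the map $\Delta d^{(\ell)}\mapsto\Delta d^{(\ell+1)}$. By Section \ref{sec:lin}, $\cM^\ell\Delta d$ consists of entries of the linearized subproblem solutions with boundary values $\cT^{\ell-1}e^0$, where $\|e^0\|_\infty\le C\|\Delta d\|_\infty$ by \eqref{eq:eta}. Theorem \ref{thm:linear} and \eqref{eq:eds} give a uniform $C_2\ge1$ such that $\|\cM^\ell\Delta d\|_\infty\le C_2\theta_0^\ell\|\Delta d\|_\infty$ in cases (a)--(c).

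\emph{Step 3: the nonlinear remainder.} Put $\theta=(1+\theta_0)/2$ and $\varepsilon=(\theta-\theta_0)/C_2$. By \eqref{eq:subbounds}, there is $\delta_1\in(0,\delta_0]$ such that $\beta_\ell\le\delta_1$ implies $\|\Delta d^{(\ell+1)}-\cM\Delta d^{(\ell)}\|_\infty\le\varepsilon\beta_\ell$. Take $\delta=\delta_1/(2C_2)$.

In cases (a)--(c), we claim that $\beta_\ell\le C_2\theta^\ell\beta_0$, and hence $\beta_\ell\le\delta_1$, for all $\ell$. If this holds for all indices below $\ell$, then variation of constants gives
\[
\beta_\ell\le C_2\theta_0^\ell\beta_0+\sum_{n<\ell}C_2\theta_0^{\ell-1-n}\,\varepsilon\,C_2\theta^n\beta_0=C_2\theta^\ell\beta_0 ,
\]
which proves the claim. In case (d), choose $\bar\tau\ge1$ with $C_1\rho^{\bar\tau}\le\theta$; the claim then follows from \eqref{eq:sweep}.

In all cases, therefore, \eqref{eq:sweep} applies at every iteration, and $\beta_\ell\le C_2\min\{\theta,C_1\rho^\kappa\}^\ell\beta_0$. The second inequality in \eqref{eq:sweep} gives \eqref{eq:main} with $\Upsilon=\sqrt2\,C_1C_2$.
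\end{proof}

Case (d) recovers the form of \cite[Theorem 8]{NSAZ}, since the right side of \eqref{eq:main} is at most $(\Upsilon\rho^\tau)^\ell\|w^{(0)}-w^\star\|_\infty$. In cases (a)--(c), the conditions on the decomposition involve only $t$, which is a property of the linearized dynamics. The conditioning of the cost enters the penalty and the speed of convergence, but it does not restrict the overlap. For example, if the matrices $B_kB_k^\top$ are uniformly positive definite, then $t=1$, and every uniform partition converges with every $\tau\ge1$.

For linear-quadratic problems the result is global, which extends \cite[Theorem 9]{NSAZ} to the same range of overlaps.

\begin{cor}\label{cor:lq}
Suppose in addition that each $f_k$ is affine and each $g_k$ is quadratic. Then \eqref{eq:main} holds in all four cases for every $w^{(0)}$, and one may take $\rho=\rho_0$.
\end{cor}

\begin{proof}
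The scheme coincides with its linearization. Each subproblem has a positive definite reduced Hessian (see Appendix \ref{app:sub}), so its KKT point is its global minimizer. The bounds \eqref{eq:sweep} hold for all data with $\rho=\rho_0$, by \eqref{eq:decay} and \eqref{eq:eds}. Step 2 does not involve $\rho$, and the remainder in Step 3 vanishes.
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

All examples in this section have linear dynamics with invertible $A_k$, costs $g_k=\frac12u_k^\top R_ku_k$ with $R_k\succ0$, $g_N=0$ and $\bar x_0=0$. They are strongly convex in the controls, and
\[
w^\star=0,\qquad K_k=0,\qquad E_k=A_k,\qquad G_k=B_kR_k^{-1}B_k^\top,\qquad Y_k=I/\mu .
\]
The scheme is the linear iteration \eqref{eq:iter}, restricted to the entries that correspond to boundary data. By \eqref{eq:eta}, $\xi_i^0=x^{(0)}_{a_i}$ and $\eta_i^0=x_{b_i}^{(0)}+A_{b_i}^\top\lambda^{(0)}_{b_i}/\mu$, so every choice of these entries comes from some initial guess. If the iteration matrix has spectral radius greater than one, there are thus initial guesses arbitrarily close to $w^\star$ whose iterates are unbounded. We then say that the scheme \emph{diverges}. Below, a prime denotes the value after one iteration.

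\subsection{The Rate}

\begin{prop}\label{prop:rate}
Let $\rho_0\in(0,1)$, $f_k(x,u)=\rho_0x+u$ on $\mR$, and $R_k=1$. Use the owner rule on a uniform partition with $\tau\ge1$ and $\mu\ge1$, and let $\kappa=\tau+\dist(\tau,L\mZ)$. If a bound $\|w^{(\ell)}\|_\infty\le C'\alpha^\ell\|w^{(0)}\|_\infty$ holds for all $\ell$, $N$ and $w^{(0)}$, then
\[
\alpha\ge\tfrac12(1-\rho_0^2)\,\rho_0^\kappa .
\]
\end{prop}

This problem satisfies Assumptions \ref{as:sosc}--\ref{as:bdd} uniformly in $N$ with $t=1$, and $\Phi(j,k)=\rho_0^{j-k}$. So neither the base nor the exponent in case (a) of Corollary \ref{cor:lq} can be improved.

\begin{proof}
Put $\gamma_n=\sum_{j=0}^{n-1}\rho_0^{2j}$ and $c=(1-\rho_0^2)/2$. For $a<k<b$, \eqref{eq:explicit} gives
\begin{align*}
(\gamma_{b-a}+1/\mu)\,x_k&=\rho_0^{k-a}(\gamma_{b-k}+1/\mu)\,\xi+\rho_0^{b-k}\gamma_{k-a}\,\eta,\\
(\gamma_{b-a}+1/\mu)\,y_k&=\rho_0^{k-a}\bigl(\gamma_{b-k}+(1-\rho_0^{2(b-k)})/\mu\bigr)\xi+\rho_0^{b-k}(\gamma_{k-a}+1/\mu)\,\eta .
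\end{align*}
For $\xi,\eta\ge0$, both $x_k$ and $y_k$ are therefore at least $c(\rho_0^{k-a}\xi+\rho_0^{b-k}\eta)$. At every stage where data are read, one of $k-a$ and $b-k$ equals $\kappa$. Start from $x_k^{(0)}=1$ for $k\ge1$, with all other entries zero. By induction, $\xi_i^\ell\wedge\eta_i^\ell\ge(c\rho_0^\kappa)^\ell$ for all $i$ that the ends of the horizon cannot influence within $\ell$ iterations. For each $\ell$, such $i$ exist when $N$ is large. Since $\xi_i^\ell=x_{a_i}^{(\ell)}$, we get $C'\alpha^\ell\ge(c\rho_0^\kappa)^\ell$ for all $\ell$.
\end{proof}

\subsection{The Overlap on Nonuniform Partitions}

The first example below shows that case (b) of Theorem \ref{thm:main} does not extend to $\tau=L$. In that example some boundaries fall on knots. The second shows that divergence does not depend on such a coincidence.

\begin{prop}\label{prop:div}
Consider either of the following decompositions:
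\begin{enumerate}[label=(\roman*)]
\item any $\tau\ge1$, with knots $0,\ \tau+1,\ 2\tau+1,\ 3\tau+2=N$, so that $L=\tau$;
\item $\tau=3$, with knots $0,4,6,8,12=N$.
\end{enumerate}
There is a problem with $n_x=n_u=2$ and $A_k=B_k=I$, and hence $t=1$, for which the owner rule diverges for all sufficiently large $\mu$.
\end{prop}

\begin{proof}
Here $\Gamma(k,a)=\sum_{n=a}^{k-1}R_n^{-1}$, and \eqref{eq:explicit} becomes
\begin{equation}\label{eq:interp}
x_k=\xi+\Gamma(k,a)\,p,\qquad y_k=x_k+p/\mu,\qquad p=\bigl(\Gamma(b,a)+I/\mu\bigr)^{-1}(\eta-\xi).
\end{equation}
In the last subproblem, $s=0$ and $x_k=y_k=\xi$. The boundaries that lie in $(0,N)$ cut the horizon into consecutive intervals. Let $\Gamma_0,\Gamma_1,\dots$ be the sums of $R_n^{-1}$ over these intervals. They can be any positive definite matrices, and the last one plays no role. We let them depend on $\epsilon>0$ in such a way that the iteration matrix converges as $\epsilon\to0$, uniformly in $\mu\ge1/\epsilon$. By continuity of the spectrum, it suffices to show that the limit has spectral radius greater than one. Put $\Pi=\operatorname{diag}(1,0)$.

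(i) The boundaries are $a_1<a_2=m_1<b_0=m_2<b_1$. Subproblem $0$ supplies $a_1$, subproblem $1$ supplies $a_2$, and subproblem $2$ supplies $b_0$ and $b_1$. By \eqref{eq:interp},
\[
\xi_1'=U\eta_0,\qquad \xi_2'=(I-V)\xi_1+V\eta_1,\qquad \eta_0'=\eta_1'=\xi_2,
\]
where $U=\Gamma_0(\Gamma_0+\Gamma_1+\Gamma_2+I/\mu)^{-1}$ and $V=\Gamma_1(\Gamma_1+\Gamma_2+\Gamma_3+I/\mu)^{-1}$. Let $n_1=\frac12(1;\sqrt3)$ and $n_2=\frac12(-1;\sqrt3)$. Take $\Gamma_0,\dots,\Gamma_3$ to be $\epsilon I$ plus, respectively,
\[
\epsilon^{-1}\Pi,\qquad n_1n_1^\top,\qquad I-n_1n_1^\top,\qquad \epsilon^{-1}(I-n_2n_2^\top).
\]
In the limit,
\[
U=\Pi,\qquad V=n_1n_1^\top n_2n_2^\top=\frac18\begin{pmatrix}-1&\sqrt3\\-\sqrt3&3\end{pmatrix}.
\]
The nonzero eigenvalues $\zeta$ of the limiting iteration are the nonzero roots of
\[
\det\bigl(\zeta^3I-\zeta V-(I-V)U\bigr)=\tfrac18\,\zeta(\zeta-1)\,\pi(\zeta),\qquad
\pi(\zeta)=8\zeta^4+8\zeta^3+6\zeta^2-3\zeta-3 .
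\]
We have $\pi(0)=-3$, $\pi(3/5)=78/625$ and $\pi(-3/5)=168/625$. So $\pi$ has two real roots of modulus less than $3/5$. The product of all four roots has modulus $3/8$, which exceeds $9/25$. Hence one of the other two roots has modulus greater than one.

(ii) The boundaries $a_1,a_2,a_3,b_0,b_1,b_2$ are $1,3,5,7,9,11$, and their suppliers are $0,0,1,2,3,3$. Let $n_1=(1;2)/\sqrt5$ and $n_2=(2;1)/\sqrt5$. Take $\Gamma_0,\dots,\Gamma_5$ to be $\epsilon I$ plus, respectively,
\[
\epsilon^{-2}I,\qquad \epsilon^{-1}(I-n_1n_1^\top),\qquad I-\Pi,\qquad 0,\qquad \Pi,\qquad \epsilon^{-1}(I-n_2n_2^\top).
\]
In subproblem $i\in\{1,2\}$, the inverse in \eqref{eq:interp} tends to $n_in_i^\top$. The limiting iteration is
\begin{gather*}
\xi_1'=\xi_2'=\eta_0,\qquad \eta_1'=\eta_2'=\xi_3,\\
\xi_3'=\eta_1-\Pi n_1n_1^\top(\eta_1-\xi_1),\qquad
\eta_0'=\xi_2+(I-\Pi)n_2n_2^\top(\eta_2-\xi_2).
\end{gather*}
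Two iterations multiply $\xi_3-\eta_0$ by
\[
I-\Pi n_1n_1^\top-(I-\Pi)n_2n_2^\top=\frac15\begin{pmatrix}4&-2\\-2&4\end{pmatrix},
\]
which has the eigenvalue $6/5$.
\end{proof}

For the same problems and partitions, and for large $\mu$, Corollary \ref{cor:lq} shows that the owner rule converges with any overlap in $[1,L)$, and that the neighbor rule converges with any overlap at all.

\subsection{The Length of the Subdomains}

\begin{prop}\label{prop:length}
Let $0\le\tau<L$, and take the uniform partition with $N=3L$. There is a scalar problem that satisfies the controllability condition with $t=L+2\tau+1$, and for which the neighbor rule diverges for every $\mu\ge1$.
\end{prop}

\begin{proof}
Let $R_k=1$. Let $B_k=0$ for $k\in[a_1,b_1)$ and $B_k=1$ otherwise. Let $A_{b_1-1}=2$ and $A_k=1$ otherwise. Any $t$ consecutive stages contain one with $B_k=1$, so the controllability condition holds.

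Subproblem $0$ gives $\xi_1'=\chi\eta_0$, where $\chi=a_1/(a_1+1/\mu)\ge\frac12$. In subproblem $1$ we have $x_{b_0}=\xi_1$, $x_{b_1}=2\xi_1$ and $s_{b_0}=2s_{b_1}=2\mu(2\xi_1-\eta_1)$. Hence $\eta_0'=-3\xi_1+2\eta_1$. The remaining updates are $\xi_2'=\xi_1$, $\eta_1'=2\xi_2$ if $\tau\ge1$, and $\xi_2'=2\xi_1$, $\eta_1'=\xi_2$ if $\tau=0$. In both cases the characteristic polynomial is $\zeta^4+3\chi\zeta^2-4\chi$. The product of its roots has modulus $4\chi\ge2$.
\end{proof}

Taking $\tau=0$ shows that the condition $L\ge t$ in case (c) cannot be relaxed to $L\ge t-1$. Taking $\tau=1$, where the two rules coincide, shows that in cases (a) and (b) it cannot be relaxed to $L\ge t-3$. We have not settled the values $L=t-1$ and $L=t-2$ for the owner rule.

\section{Conclusions}\label{sec:concl}

Convergence of the Schwarz scheme for nonlinear OCPs does not require a large overlap. It suffices that the terminal penalty be large and that each subdomain be long enough to halve a perturbation of the state. Every positive overlap then works on uniform partitions. On other partitions, every positive overlap below the shortest length works, and this range cannot be enlarged. Reading the data from the two neighbors removes the restriction. On uniform partitions, the optimal exponent of the rate is $\tau+\dist(\tau,L\mZ)$.

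For nonlinear problems our results are local. The constant $\theta$ depends on $\mu$ and has not been optimized, and our $\bar\mu$, unlike that of \cite{NSAZ}, depends on $\gamma_H$. Corollary \ref{cor:lq} shows that the Newton systems of an SQP method can be solved to any fixed relative accuracy with a small overlap, in a number of sweeps independent of $N$, provided they satisfy our assumptions uniformly. It would be interesting to compare this with the enlargement of the overlap used in \cite{FOTD,AOTD}.

\appendices

\section{Proof of Lemma \ref{lem:riccati}}\label{app:riccati}

We prove $W_k\succeq\gamma_HI$ by backward induction. Suppose that it holds at all later stages. By \eqref{eq:square}, the trajectory from stage $k$ with $x_k=0$, $u_k=u$ and $v_j=0$ for $j>k$ has cost $u^\top W_ku$. Extended by zero to the earlier stages, it is admissible in Assumption \ref{as:sosc}. Hence $u^\top W_ku\ge\gamma_H\|u\|^2$.

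Fix $k$ and $x$. Let $z^\circ$ be the trajectory from stage $k$ with $x_k=x$ and all $v_j=0$. By \eqref{eq:square}, it minimizes the cost among trajectories with this initial state, and its cost is $x^\top K_kx$. Let $z$ be the trajectory of Assumption \ref{as:stab}, and put $z'=z^\circ-z$. Optimality of $z^\circ$ gives $z'^\top Hz^\circ=0$. Therefore
\[
\gamma_H\|z'\|^2\le z'^\top Hz'=-z'^\top Hz\le\Uu\|z'\|\,\|z\| ,
\]
so that $\|z^\circ\|\le(1+\Uu/\gamma_H)\|z\|$ and $\|z^\circ\|^2\le\Lambda\|x\|^2$. This bounds $P_k$, because $u_k^\circ=P_kx$. The bound on $K_k$ follows from $x^\top K_kx=z^\top Hz^\circ$. Every tail of $z^\circ$ is a trajectory of the same kind, so $\sum_{m\ge n}\|x_m^\circ\|^2\le\Lambda\|x_n^\circ\|^2$ for all $n\ge k$. Since $x_j^\circ=\Phi(j,k)x$, the bound \eqref{eq:decay} follows from \eqref{eq:datko}.\qed

\section{Proof of Theorem \ref{thm:sub}}\label{app:sub}

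Let $a=a_i\vee0$ and $b=b_i\wedge N$. In this proof, $w$ and $d$ denote deviations from $w^\star$ and $d_i^\star$. Write the KKT equations of \eqref{eq:sub} as
\[
\cK w+\cB d+\cN(w,d)=0,
\]
where $\cK$ and $\cB$ are the derivatives at the origin and $\cN$ is the remainder. Put $\phi_k=\rho^{k-a_i}+\rho^{b_i-k}$ and $\|w\|_\phi=\max_k\|w_k\|/\phi_k$. We use the same norm for residuals, assigning the equations \eqref{eq:kkt} to stage $k$, the initial condition to stage $a$ and the terminal condition to stage $b$. The weights satisfy $\phi_j\le\rho^{-|j-k|}\phi_k$, and $\phi_k\ge1$ at the stages where $d$ enters. We use only these two properties, so everything below also holds for $\phi\equiv1$, that is, for $\|\cdot\|_\infty$.

\emph{The inverse of $\cK$.} Consider the linearized system with residuals of weighted norm at most one. It consists of \eqref{eq:triangular}, a prescribed value of $x_a$, and a prescribed value of $s_b-D_bx_b$ (of $s_N$, if $b=N$). Solve \eqref{eq:triangular} backward for $s$, starting from $s_b=0$ (from the prescribed value, if $b=N$), and then forward for $x$. By \eqref{eq:decay} and the inequality $\sum_j\rho_0^{|j-k|}\phi_j\le C\phi_k$, the result has weighted norm at most $C$. If $b<N$, the terminal condition is violated by at most $C\phi_b$. We correct this by adding a free solution with $\xi=0$ and $\|\eta\|\le C\phi_b$. By \eqref{eq:eds}, its size at stage $k$ is at most $C\rho_0^{b-k}\phi_b\le C\phi_k$. By Lemma \ref{lem:riccati}, the same bounds hold for $u$ and $\lambda$. Thus the square matrix $\cK$ is invertible, and $\|\cK^{-1}\|_\phi\le C$.

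\emph{The nonlinear equations.} The stage-$k$ block of $\cN$ depends only on $w_k$ and, for $k=b$, on $d$. It vanishes at the origin, and its derivative has norm at most $C\omega(2r)$ on the set $\|w\|_\infty\vee\|d\|\le r$. Choose $r_0$ so small that, on this set with $r=r_0$,
\[
\bigl\|\cK^{-1}\bigl(\cN(w,d)-\cN(w',d')\bigr)\bigr\|_\phi\le\tfrac12\bigl(\|w-w'\|_\phi+\|d-d'\|\bigr),
\]
both for the given weights and for $\phi\equiv1$. Also $\|\cK^{-1}\cB d\|_\phi\le C\|d\|$. If $\|d\|\le\delta_0:=r_0/(2C+1)$, then $w\mapsto-\cK^{-1}(\cB d+\cN(w,d))$ is a contraction of the ball $\|w\|_\infty\le r_0$ into itself. Its fixed point $\Delta w$ is the only KKT point in that ball. It satisfies
\[
\|\Delta w\|_\phi\le C\|d\|+\tfrac12\bigl(\|\Delta w\|_\phi+\|d\|\bigr),
\]
which proves the first bound in \eqref{eq:subbounds}, and likewise $\|\Delta w\|_\infty\le C\|d\|$. The second bound follows from $\Delta w-\Delta w^{\mathrm{lin}}=-\cK^{-1}\cN(\Delta w,d)$.

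\emph{Minimality.} At the origin, \eqref{eq:square} shows that the Lagrangian Hessian of \eqref{eq:sub}, restricted to the null space of the linearized constraints, is the form $\sum_{k=a}^{b-1}\|v_k\|_{W_k}^2+\|x_b\|_{D_b}^2$. The last term is absent if $b=N$. This form is positive definite. Along the segment from the origin to $(\Delta w,d)$, the KKT matrix $\cK+\partial_w\cN$ is nonsingular by the choice of $r_0$, and the constraint Jacobian has full row rank. The reduced Hessian is therefore nonsingular along the segment, and by continuity it stays positive definite. Hence the KKT point is a strict local minimizer.\qed

\end{document}
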